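\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\rw}{\mathsf{rw}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ee}{\mathrm{e}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title[Sharp pattern-positivity for reduced words]
{Sharp pattern-positivity for the number of reduced words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cavey, Dennin, and Tenner proved that the number $\rw$ of reduced words of a
permutation has nonnegative coefficients $\rw_p$ when expanded in pattern counts.
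We determine exactly which coefficients are nonzero, and show that every nonzero
coefficient with $p\in S_n$ is at least $4^{-n}\rw(p)$. The constant $4$ is optimal:
the largest finite value of $\rw(p)/\rw_p$ is $2^{2n-(1+o(1))\sqrt{2n}}$. We also
give a bound that does not depend on $n$, and show that $\rw_p\sim\rw(p)$ for almost
all $p$. The proofs realize $\rw_p$ as a number of solutions of polynomial equations.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{reduced word} for a permutation $w$ is a shortest factorization of $w$ into
adjacent transpositions. Let $\rw(w)$ be the number of these, and let $[p](w)$ count
the occurrences of the pattern $p$ in $w$. By an observation of Br\"and\'en and
Claesson \cite{BC}, there are unique integers $\rw_p$ such that
\[ \rw(w)=\sum_p \rw_p\cdot[p](w) \qquad\text{for all } w. \]
The main theorem of Cavey, Dennin, and Tenner \cite[Corollary 4.11]{CDT} is that
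$\rw_p$ counts certain reduced words for $p$, which they call \emph{essential}. Hence
\[ 0\le \rw_p\le\rw(p). \]
Their work was motivated by Gao's analogous conjecture for principal specializations
of Schubert polynomials \cite{Gao}, studied further in \cite{MT,Dennin,BGGL}.
Here we replace the inequality $\rw_p\geq0$ by a dichotomy. Either $\rw_p$ vanishes
for an explicit reason, or it is within a factor $4^n$ of $\rw(p)$. For scale,
$\rw(p)$ can be as large as $2^{\Theta(n^2\log n)}$ on $S_n$ \cite{Stanley}.

\subsection{Nonvanishing coefficients}

The \emph{inversion graph} $G_p$ of $p\in S_n$ has vertex set $[1,n]$ and an arc
$(u,v)$ whenever $u<v$ and $p(u)>p(v)$. Let $\ell$ be its number of arcs, $d_v$ the
degree of $v$, and $a_v$ the number of neighbors of $v$ that have degree $1$.
Call $p$ \emph{admissible} if
\begin{equation}\label{eq:adm}
 d_v\ge1\quad\text{and}\quad a_v+d_v\le\ell\qquad\text{for every vertex }v.
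\end{equation}
Our main result, Theorem~\ref{thm:main}, states that
\[
 \rw_p\ge 4^{-n}\,\rw(p)\ \text{ if $p$ is admissible},\qquad
 \rw_p=0\ \text{ otherwise}.
\]

\begin{example}
Fourteen permutations in $S_4$ have no isolated vertex in their inversion graph.
Among them, only $2341$ and $4123$, whose graphs are stars, fail \eqref{eq:adm}.
The other twelve are the patterns of size $4$ in the expansion computed in
\cite[\S4.1]{CDT}.
\end{example}

\subsection{The size of the coefficients}

The base $4$ cannot be improved. Theorem~\ref{thm:sharp} also identifies the next
term in the exponent:
\[
 \max_{p\in S_n\text{ admissible}}\frac{\rw(p)}{\rw_p}=2^{\,2n-(1+o(1))\sqrt{2n}}.
\]
At the cost of a larger base, $n$ can be replaced by the maximum degree $\Delta$ of
$G_p$. Theorem~\ref{thm:degree} gives an absolute constant $C$ such that
\[ \rw_p\ge C^{-\Delta}\,\rw(p) \]
for every admissible $p$. For a typical permutation much more is true: all but a
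fraction $O(1/n)$ of its reduced words are essential (Corollary~\ref{cor:random}).

The proofs do not use the minimal lifts of \cite{CDT}. They start from Liu's theorem
\cite{Liu} that $\rw(w)$ is the degree of a subvariety of a Grassmannian, and they
express $\rw_p$ as a count of points in a special linear section of that variety.
This resembles Kouchnirenko's interpretation of the Newton number, an alternating
sum of volumes \cite{Kouchnirenko}; see also Selyanin's expression of that number as
a mixed volume \cite{Selyanin}. We estimate the count using Newton--Okounkov bodies
\cite{KK2} and an inequality of Gurvits \cite{Gurvits}. The lower bounds hold for
every finite partial order, not only for inversion graphs.

Section~\ref{sec:tools} collects background, and Section~\ref{sec:systems} constructs
the systems of equations. Section~\ref{sec:main} proves the dichotomy and its
sharpness. Section~\ref{sec:degree} treats the maximum degree and random
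permutations, and Section~\ref{sec:future} lists some remaining questions.

\section{Essential tools}\label{sec:tools}

A \emph{graph} $G=(V,E)$ is a finite directed graph without loops and with at most
one arc between any two vertices. We put $n=|V|$ and $\ell=|E|$. Degrees and
neighbors ignore directions, and $G$ is \emph{admissible} if \eqref{eq:adm} holds.
A vertex is \emph{pure} if it is a source or a sink, and \emph{mixed} otherwise.
The graph is \emph{transitive} if $(u,v),(v,z)\in E$ implies $(u,z)\in E$.
Inversion graphs are transitive.

\begin{definition}
Let $X_G\cong\C^E$ be the space of $V\times V$ matrices supported on $E$, with
coordinates $x_e$. Let $L(G)\subseteq\C[X_G]$ be the span of all minors
$\det A_{I,J}$, including the empty minor $1$. Let $Y_G$ be the closure of $X_G$ in
the projective space whose coordinates $y_{I,J}$ are these minors, and let
$\delta(G)$ be its degree. If $E=\varnothing$, then $\delta(G)=1$.
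\end{definition}

Equivalently, $Y_G$ is the closure of the set of row spaces of $[\,\mathrm{Id}\mid A\,]$,
for $A\in X_G$, in the Pl\"ucker embedding of $\mathrm{Gr}(n,2n)$. The product of two
spaces of polynomials will mean the span of all products. Thus
$\dim L(G)^k\sim\delta(G)k^\ell/\ell!$.

The next result is due to Liu \cite{Liu}; see also \cite[\S2]{Pawlowski}.
We give a short proof for completeness.

\begin{proposition}[Liu]\label{prop:liu}
For every permutation $w$, we have $\delta(G_w)=\rw(w)$.
\end{proposition}

\begin{proof}
Let $F_k(G)$ be the space of polynomials $g$ on $X_G$ such that $g(A+tR)$ has degree
at most $k$ in $t$ for all $A,R\in X_G$ with $R$ of rank one. Then
$L(G)^k\subseteq F_k(G)$. It suffices to prove, for $G=G_w$, that
\[
 \dim L(G)^k\ge\rw(w)\binom k\ell\quad\text{and}\quad
 \dim F_k(G)\le\rw(w)\binom{k+\ell}\ell.
\]
We use induction on $\ell$, the case $\ell=0$ being clear. Let $M$ be the set of arcs
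$(i,i+1)$. Deleting such an arc gives a graph isomorphic to $G_{ws_i}$, and $\rw(w)$
is the sum of the corresponding numbers $\rw(ws_i)$. The product
$\mu=\prod_{e\in M}x_e$ and all its subproducts are minors of triangular submatrices.

Consider restriction of polynomials to $\bigoplus_{e\in M}\C[X_{G-e}]$. On $L(G)^k$,
its kernel contains $\mu L(G)^{k-1}$ and its image contains
$\bigoplus_e(\mu/x_e)L(G-e)^{k-1}$. Hence
\[ \dim L(G)^k\ge\dim L(G)^{k-1}+\sum_{e\in M}\dim L(G-e)^{k-1}, \]
which gives the first bound. Restriction also sends $F_k(G)$ into
$\bigoplus_eF_k(G-e)$. The second bound therefore follows once we show that
$\mu g\in F_k(G)$ implies $g\in F_{k-1}(G)$, where $F_{-1}(G)=0$.

Let $R\in X_G$ have rank one and support $I\times J$, and put $c=\min w(I)$. Then
$\max I<\min J$ and $c>\max w(J)$, so some $i$ with $\max I\le i<\min J$ satisfies
$w(i)\ge c>w(i+1)$. The rectangle $(I\cup\{i\})\times(J\cup\{i+1\})$ lies in $E$.
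Thus $R$ is a limit of rank-one matrices $R'\in X_G$ with $R'_{i,i+1}\ne0$. For
generic $A$, the polynomial $\mu(A+tR')$ has positive degree, so $g(A+tR')$ has
degree at most $k-1$. Continuity finishes the proof.
\end{proof}

\begin{definition}
For $S\subseteq V$, let $N(G;S)=\sum_{T\subseteq S}(-1)^{|T|}\delta(G-T)$.
\end{definition}

Deleting vertices from $G_p$ gives the inversion graph of a pattern of $p$. By
Proposition~\ref{prop:liu} and the inclusion-exclusion formula \cite[Lemma 2.8]{CDT},
\begin{equation}\label{eq:coeff}
 \rw_p=N(G_p;[1,n]).
\end{equation}
For $v\notin S$, the definition gives
\begin{equation}\label{eq:rec}
 N(G;S)=N(G;S\cup\{v\})+N(G-v;S).
\end{equation}

\subsection{Intersection indices}

A solution of a square system of equations is \emph{nondegenerate} if the Jacobian
is invertible there. We use Bertini's theorem in the following form. On a smooth
complex variety, generic members of linear systems without base points meet
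transversally. Moreover, $j$ such members have no common zero on any prescribed
variety of dimension less than $j$ on which the systems have no base points.

Let $M_1,\dots,M_\ell$ be nonzero finite-dimensional spaces of polynomials on
$\C^\ell$. Their \emph{intersection index} $[M_1,\dots,M_\ell]$ is the number of
solutions of a generic system $g_1=\dots=g_\ell=0$, with $g_i\in M_i$, outside the
base loci of the $M_i$. Fix a lexicographic monomial order. The
\emph{Newton--Okounkov body} $K(M)$ is the closure of the set of points $\alpha/k$,
where $x^\alpha$ is the leading monomial of an element of $M^k$. We need three
known facts.

\begin{enumerate}
\item[(F1)] The index is symmetric, and is additive in each argument under products
of spaces. It is unchanged when $M_i$ is multiplied by a nonzero polynomial. It
equals the intersection number of the nef divisors obtained by resolving the base
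loci on a projective model \cite{KK1}.

\item[(F2)] The set $K(M)$ is compact and convex, and $K(M)+K(M')\subseteq K(MM')$.
If $M$ contains $1$ and all the variables, then $[M,\dots,M]=\ell!\vol K(M)$
\cite{KK2}. In particular, $\delta(G)=\ell!\vol K(L(G))$.

\item[(F3)] Let
$P(t)=\sum_{i_1,\dots,i_\ell}[M_{i_1},\dots,M_{i_\ell}]\,t_{i_1}\cdots t_{i_\ell}$.
This is a volume polynomial of nef divisors, so it is strongly log-concave
\cite[Theorems 2.30 and 4.6]{BH}. Gurvits's inequality \cite[\S3.1]{Gurvits}
then gives
\[ [M_1,\dots,M_\ell]\ge\inf_{t>0}\frac{P(t)}{\prod_i(\ell t_i)}. \]
\end{enumerate}

\begin{lemma}\label{lem:proj}
For $T\subseteq V$, let $\pi_T$ be the projection of $\mathbb R^E$ that sets the
coordinates of all arcs meeting $T$ to zero. Then $\pi_TK(L(G))\subseteq K(L(G-T))$.
\end{lemma}

\begin{proof}
A partial derivative of a minor is zero or, up to sign, a minor. So $L(G)^k$ is
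closed under differentiation. Let $g\in L(G)^k$ have leading exponent $\alpha$. Then
$\partial^{\alpha-\pi_T\alpha}g$ has leading exponent $\pi_T\alpha$, and so does its
restriction to $X_{G-T}$. That restriction lies in $L(G-T)^k$.
\end{proof}

Finally, concavity of $\log(1-z)$ shows that
\begin{equation}\label{eq:concave}
 \prod_f(1-z_f)\ge(1-z)^c\qquad\text{if } 0\le z_f\le z<1\text{ and }\sum_fz_f\le cz.
\end{equation}

\section{Coefficients as numbers of solutions}\label{sec:systems}

\begin{definition}
Let $S\subseteq V$. For an arc $e=(u,v)$, let $L_e^S$ be the span of the minors
$\det A_{I,J}$ such that $u\in I$ if $u\in S$, and $v\in J$ if $v\in S$.
A \emph{$(G,S)$-system} is a system of equations $\theta_e=0$ on $X_G$, one for each
arc, with $\theta_e\in L_e^S$. A vertex $v$ is \emph{active} in $A\in X_G$ if row $v$
or column $v$ of $A$ is nonzero.
\end{definition}

Note that $x_e\in L^S_e$. The following observation locates the base points of $L_e^S$.

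\begin{lemma}\label{lem:base}
Let $y\in Y_G$. If some nonzero coordinate of $y$ uses row $u$, and some nonzero
coordinate uses column $v$, then some nonzero coordinate uses both.
\end{lemma}

\begin{proof}
Represent $y$ by an $n\times2n$ matrix with columns $(\alpha_i)_{i\in V}$ and
$(\beta_j)_{j\in V}$. Then $y_{I,J}\neq0$ exactly when
$\{\alpha_i:i\notin I\}\cup\{\beta_j:j\in J\}$ is a basis. By hypothesis the columns
other than $\alpha_u$ span $\C^n$, and $\beta_v\ne0$. Extend $\beta_v$ to a basis
avoiding $\alpha_u$.
\end{proof}

\begin{proposition}\label{prop:count}
A generic $(G,S)$-system has exactly $\delta(G)$ solutions, all nondegenerate. For
$T\subseteq S$, exactly $\delta(G-T)$ of them lie in $X_{G-T}$. Consequently, exactly
$N(G;S)$ solutions have every vertex of $S$ active.
\end{proposition}

\begin{proof}
Regard the $\theta_e$ as hyperplane sections of $Y_G$. Stratify $Y_G$ by the set
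$\Theta$ of rows and columns indexed by $S$ that are used by no nonzero coordinate.
Fix $\Theta$, and let $G'=(V,E')$ be obtained by deleting the arcs in those rows and
columns. The linear projection that kills all coordinates using a member of $\Theta$
maps $X_G$ onto $X_{G'}$. It is defined on the stratum and fixes it pointwise, so the
stratum lies in $Y_{G'}$.

On this stratum, $\theta_e$ vanishes identically for $e\notin E'$. For $e\in E'$, the
space $L^S_e$ has no base points there, by Lemma~\ref{lem:base}. Since
$Y_{G'}\setminus X_{G'}$ has dimension less than $|E'|$, Bertini's theorem shows that
the solutions on the stratum lie in $X_{G'}$. It also shows that they are
nondegenerate solutions of the equations indexed by $E'$ on $X_{G'}$.

At each of these finitely many points the full Jacobian is block triangular, with
diagonal blocks indexed by $E'$ and $E\setminus E'$. The first block is invertible.
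Replacing $\theta_e$ by $\theta_e+\lambda x_e$ for all $e\notin E'$ changes neither the
points nor the first block, and adds $\lambda\,\mathrm{Id}$ to the second. So the
second block is also invertible for a generic system.

Thus the $\ell$ hyperplanes meet $Y_G$ only in $X_G$, and they do so transversally.
B\'ezout's theorem gives the first assertion. On $X_{G-T}$, the equations of arcs
meeting $T$ vanish and the others form a generic $(G-T,S\setminus T)$-system. This
gives the second assertion, and inclusion-exclusion gives the third.
\end{proof}

With \eqref{eq:coeff}, this recovers the inequality $\rw_p\ge0$ of \cite{CDT}. It also
provides two ways to go further.

\begin{corollary}\label{cor:tools}
Let $S\subseteq V$.
\begin{enumerate}
\item[(i)] Any $(G,S)$-system has at most $N(G;S)$ nondegenerate solutions in which
all vertices of $S$ are active.
\item[(ii)] If the vertices of $S$ are pure and not isolated, then
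$N(G;S)=[L^S_e:e\in E]$.
\end{enumerate}
\end{corollary}

\begin{proof}
By the implicit function theorem, the solutions in (i) persist under a small generic
perturbation. In (ii), the matrices in which all vertices of $S$ are active form a
dense open set, on which no $L^S_e$ has a base point by Lemma~\ref{lem:base}.
\end{proof}

The next proposition bounds the cost of requiring one more vertex to be active.

\begin{proposition}\label{prop:step}
Let $v\notin S$ and $d_v\ge2$. Suppose that either
\begin{enumerate}
\item[(a)] $v$ is mixed, or
\item[(b)] all vertices of $S\cup\{v\}$ are pure, and $G-v$ has an arc.
\end{enumerate}
Then $N(G;S\cup\{v\})\ge(1-1/d_v)\,N(G;S)$.
\end{proposition}

\begin{proof}
Put $d=d_v$ and $S'=S\cup\{v\}$. By \eqref{eq:rec}, the claim is that
$N(G;S')\ge(d-1)N(G-v;S)$. By Corollary~\ref{cor:tools}(i), it suffices to find a
$(G,S')$-system with at least this many nondegenerate solutions in which $S'$ is active.

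(a) Let $H$ be the graph on $V$ formed by the $\alpha\ge1$ arcs entering $v$ and the
$\beta\ge1$ arcs leaving $v$. Up to sign, its nonzero minors are $1$, $x_{av}$,
$x_{vb}$, and $x_{av}x_{vb}$, and each equals the corresponding minor for $G$. So $Y_H$
is the Segre variety $\PP^\alpha\times\PP^\beta$, of degree
$\binom{\alpha+\beta}{\alpha}\ge d$. A generic $(H,V)$-system therefore has at least
$d-1$ nonzero nondegenerate solutions. Combine it with a generic $(G-v,S)$-system,
which involves a disjoint set of variables.

(b) After transposing, we may assume that $v$ is a sink. Let $B$ be its set of
neighbors. Write a point of $X_G$ as $(A,\xi)$, where $A\in X_{G-v}$ and $\xi\in\C^B$
is column $v$. We may assume that $N(G-v;S)>0$, so the open set $U\subseteq X_{G-v}$
on which $S$ is active is nonempty.

Fix an arc $e_0=(i_0,j_0)$ of $G-v$. The equations $\theta_e$, $e\ne e_0$, of a generic
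$(G-v,S)$-system cut out a smooth curve $\Gamma\subseteq U$, possibly disconnected. Let
$\Gamma_\infty$ be the finite set of points added in its smooth compactification. Every
component acquires at least one such point. A regular function $g$ that vanishes
identically on no component has $-\sum_{z\in\Gamma_\infty}\ord_zg$ zeros on $\Gamma$,
counted with multiplicity. Let $h_z\ge0$ be the largest order of a pole at $z$ of a
minor of $A$. Taking $g=\theta_{e_0}$ gives
\begin{equation}\label{eq:poles}
 N(G-v;S)\le\sum_{z\in\Gamma_\infty}h_z.
\end{equation}

For $b\in B$, an element $\theta_b\in L^{S'}_{(b,v)}$ is a linear form in $\xi$ whose
coefficients are polynomials in $A$. Let $D(A)$ be the determinant of these $d$ forms.
We claim that a generic choice satisfies
\begin{equation}\label{eq:det}
 -\ord_zD\ge(d-1)h_z\qquad\text{for all }z\in\Gamma_\infty.
\end{equation}
For each $z$ this is a Zariski open condition, so one example suffices.

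Write $|g|=\exp(-\ord_zg)$, and choose a minor $\mu=\det A_{I,J}$ with
$|\mu|=\exp(h_z)$. By maximality and Cramer's rule, the entries of $W=A_{I,J}^{-1}$
have absolute value at most $1$. Also $|\det W|=|\mu|^{-1}$. Laplace expansion and the
ultrametric inequality give $J'\subseteq J$, of size $|B\cap I|$, with
$|\det W_{J',B\cap I}|\ge|\mu|^{-1}$.

Expand $\mu\xi$ in the basis formed by the columns of $A$ indexed by $J$ and the unit
vectors indexed by the complement of $I$. By Cramer's rule, the coefficients are, up
to sign, minors of $(A,\xi)$. The coefficient of the $b$th unit vector uses rows
$I\cup\{b\}$ and columns $J\cup\{v\}$. The coefficient of column $j$ uses rows $I$ and
columns $(J\setminus\{j\})\cup\{v\}$. Take the former as $\theta_b$ for
$b\in B\setminus I$. Take the latter, for $j\in J'$, as the $\theta_b$ with
$b\in B\cap I$. The matrix of these forms is block triangular, and
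$D=\pm\mu^d\det W_{J',B\cap I}$. This proves \eqref{eq:det}.

Now consider the generic equations $\theta_e$ ($e\neq e_0$) and $\theta_b$ ($b\in B$) on
$U\times\PP^{d-1}$. This is a square system, and it has no base points by
Lemma~\ref{lem:base}. Its solutions are therefore finite in number and nondegenerate.
In particular, at each zero of $D$ on $\Gamma$ the forms $\theta_b$ have a
one-dimensional kernel. Eliminating $\xi$ locally identifies the solution scheme with
the zero scheme of $D$ on $\Gamma$. By \eqref{eq:poles} and \eqref{eq:det}, there are at
least $(d-1)N(G-v;S)$ solutions.

It remains to fix the scale of $\xi$. Choose $b\in B\setminus\{i_0\}$, and let $g$ be the
minor on rows $\{i_0,b\}$ and columns $\{j_0,v\}$. It is a nonzero polynomial, linear in
$\xi$. By Bertini's theorem, neither $x_{e_0}$ nor $g$ vanishes at any of our solutions.
Use $x_{e_0}-g\in L^{S'}_{e_0}$ as the equation for $e_0$. Each solution in
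$U\times\PP^{d-1}$ then lifts to a unique nondegenerate solution $(A,\xi)$ with $\xi\ne0$.
\end{proof}

\section{Nonvanishing coefficients}\label{sec:main}

Let $G$ be a transitive graph with $\ell\ge1$ and no isolated vertices. A \emph{leaf} is
a vertex of degree $1$, except that in a component with a single arc we designate only
one endpoint as a leaf. A \emph{hub} is a neighbor of a leaf. All other vertices are
\emph{inner}. A \emph{leaf arc} joins a leaf to its hub, so a hub $v$ lies on $a_v$ leaf
arcs. Let $\Lambda$ be the set of leaves, $r=|\Lambda|$, and $m$ the number of hubs.

\begin{definition}
Given positive weights $(t_e)_{e\in E}$, let $s_v$ be the total weight of the leaf arcs
at the hub $v$. For an arc $f$, let $s(f)$ be the sum of $s_v$ over the hubs $v$ on $f$.
Set
\[
 Q(G)=\inf\left\{\frac{\prod_{f\in E}(1-s(f))}{\prod_{e\in E}(\ell t_e)}
 \;:\; t_e>0,\ \sum_et_e=1\right\}.
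\]
\end{definition}

The denominator is at most $1$ by the AM--GM inequality, and $Q(G)=1$ if $r=0$.

\begin{proposition}\label{prop:product}
If $G$ is not admissible, then $N(G;V)=0$. In all cases,
\[
 N(G;\Lambda)\ge Q(G)\,\delta(G)\quad\text{and}\quad
 N(G;V)\ge Q(G)\,\delta(G)\prod_{v\text{ inner}}\Big(1-\frac1{d_v}\Big).
\]
\end{proposition}

\begin{proof}
A hub is pure, since otherwise transitivity would give its leaves a second neighbor.
So for a leaf arc $e$ at the hub $v$, we have $L_e^\Lambda=x_eL(G-v)$. For such an arc put
$M_e=L(G-v)$ and $\pi_e=\pi_{\{v\}}$. For every other arc put $M_e=L(G)$ and
$\pi_e=\mathrm{Id}$. By Corollary~\ref{cor:tools}(ii) and (F1),
\[ N(G;\Lambda)=[M_e:e\in E]. \]

If $G$ is not admissible, then some hub $v$ has $a_v>\ell-d_v$. Its $a_v$ equations from
$L(G-v)$ have generic constant terms and involve only $\ell-d_v$ variables, so they have
no common solution. Hence $0\le N(G;V)\le N(G;\Lambda)=0$.

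Next, let the $t_e$ be positive integers with sum $\tau$, and let $M=\prod_eM_e^{t_e}$.
By (F2) and Lemma~\ref{lem:proj}, $K(M)$ contains the image of $K(L(G))$ under
$\sum_et_e\pi_e$. This map is diagonal, with entries $\tau-s(f)$. If these are all
positive, then $M$ contains $1$ and all the variables, and the polynomial in (F3)
satisfies
\[ P(t)=[M,\dots,M]\ge\delta(G)\prod_f(\tau-s(f)). \]
If an entry is zero, this inequality is trivial. By homogeneity and continuity it holds
for all positive real $t$, and (F3) gives the bound on $N(G;\Lambda)$.

If $v$ is inner, then $v$ and its neighbors have degree at least $2$, so $G-v$ has an
arc. Starting from $S=\Lambda$, apply Proposition~\ref{prop:step} first to the pure inner
vertices and then to the mixed ones. The hubs cost nothing, because a hub is active
whenever one of its leaves is.
\end{proof}

It remains to estimate $Q(G)$. Put $\beta(x,y)=(x+y)^{x+y}/(x^xy^y)$. This function is
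increasing in each variable and is at most $2^{x+y}$. When $r\ge1$, let $v_0$ be a hub of
largest degree, and put $k=d_{v_0}$ and $r'=r-a_{v_0}$. Leaves of other hubs are not
adjacent to $v_0$, so
\begin{equation}\label{eq:kr}
 m-1\le r'\le n-1-k.
\end{equation}

\begin{lemma}\label{lem:Q}
Let $G$ be admissible, with $r\ge1$.
\begin{enumerate}
\item[(i)] If $\ell\ge k+r$, then $Q(G)^{-1}\le\beta(k,r)$.
\item[(ii)] In all cases, $Q(G)^{-1}\le16(1+r')\,2^\ell$.
\item[(iii)] If $k\ge2r'$, then $Q(G)^{-1}\le(\ee k)^{r'}\beta(k,\ell-k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix positive weights with sum $1$.

(i) Let $s=\sum_vs_v<1$. Since $s(f)\le s$ and $\sum_fs(f)\le ks$, inequality
\eqref{eq:concave} gives $\prod_f(1-s(f))\ge(1-s)^k$. If $s\le r/(k+r)$, this is at least
$\beta(k,r)^{-1}$ and we are done. Otherwise, multiply the weights of the leaf arcs by
$c=r(1-s)/(ks)$. The new total weight is $(1-s)(k+r)/k<1$, so AM--GM and $\ell\ge k+r$ give
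\[
 \prod_e(\ell t_e)\le c^{-r}\Big(\frac{(1-s)(k+r)}k\Big)^{k+r}=\beta(k,r)\,s^r(1-s)^k.
\]

(ii) Number the hubs $v_1,\dots,v_m$ so that $s_1\ge\dots\ge s_m$, abbreviating the
subscript $v_i$ to $i$. Put $x=\max(s_1,\frac12)$, and $y_j=s_j/(1-s_1)$ for $j\ge2$.

If $f$ avoids $v_1$, then $1-s(f)\ge s_1$. In addition $s(f)\le\frac12$, unless $f$ joins
$v_2$ and $v_3$, in which case $s(f)\le\frac23$. So these arcs have $1-s(f)\ge x$, with at
most one exception, for which $1-s(f)\ge x/2$.

If $f$ joins $v_1$ to a hub $v_j$, then $1-s(f)\ge(1-x)(1-y_j)$. Every other arc at $v_1$
has $1-s(f)\ge1-x$. For $j\ge3$ we have $1-y_j\ge\exp(-y_j/(1-y_2))$, and so
$\prod_{j\ge3}(1-y_j)\ge\ee^{-1}$.

Let $\eta=1-y_2$ if $m\ge2$ and $v_1,v_2$ are adjacent, and let $\eta=1$ otherwise. Using
$x\ge1-x$ and $\ell-d_1\ge a_1$, we obtain
\[
 \prod_f(1-s(f))\ge\frac\eta{2\ee}\,x^{a_1}(1-x)^{\ell-a_1}\ge\frac{\eta}{2\ee}\,2^{-\ell}\Phi,
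 \qquad \Phi:=\beta(a_1,\ell-a_1)\,s_1^{a_1}(1-s_1)^{\ell-a_1}.
\]
The last step uses $\Phi\le1$ when $x=\frac12$, and $\beta(a_1,\ell-a_1)\le2^\ell$ when
$x=s_1$. Since $2\ee^2<16$, it suffices to show that
\begin{equation}\label{eq:denom}
 \prod_e(\ell t_e)\le\ee(1+r')\,\eta\,\Phi.
\end{equation}
Applying AM--GM separately to the leaf arcs at $v_1$ and to all other arcs gives
$\prod_e(\ell t_e)\le\Phi$. So we may assume that $v_1$ and $v_2$ are adjacent. Then
$q=\ell-a_1-a_2\ge1$. Put $\gamma=\eta(1+a_2/q)$, and treat the leaf arcs at $v_2$ as a
third group in AM--GM. Since $\gamma\ee^{1-\gamma}\le1$, this gives
\[
 \prod_e(\ell t_e)\le\Phi\cdot\Big(1+\frac{q(1-\gamma)}{a_2}\Big)^{a_2}\gamma^q
 \le\Phi\cdot(\gamma\ee^{1-\gamma})^q\le\ee\gamma\Phi.
\]
Admissibility at $v_2$ and $d_2\ge a_2+1$ imply $a_2\le a_1+q-1\le a_1q$. Hence
$a_2/q\le\min(a_1,a_2)\le r'$, which proves \eqref{eq:denom}.

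(iii) Put $h=\ell-k\ge a_{v_0}$. Split $E$ into three sets. The set $E_1$ has size $h$ and
consists of the leaf arcs at $v_0$ together with some non-leaf arcs. The set $E_2$
consists of the other $r'$ leaf arcs, and $E_3$ of the remaining $k-r'$ non-leaf arcs.

For each of the $h$ arcs $f$ avoiding $v_0$, we have $1-s(f)\ge\sum_{e\in E_1}t_e$. By
\eqref{eq:kr}, at least $r'$ arcs $f$ at $v_0$ contain no other hub. Match $r'$ of them
with the arcs $e\in E_2$, and use $1-s(f)\ge t_e$. For the other $k-r'$ arcs at $v_0$, use
$1-s(f)\ge\sum_{e\in E_3}t_e$. Now AM--GM gives $Q(G)\ge h^h(k-r')^{k-r'}/\ell^\ell$, and
$k^k\le(\ee k)^{r'}(k-r')^{k-r'}$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $G$ be a transitive graph on $n$ vertices. Then $N(G;V)\ge4^{-n}\delta(G)$ if $G$ is
admissible, and $N(G;V)=0$ otherwise. In particular, for $p\in S_n$ the coefficient
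$\rw_p$ is nonzero if and only if $p$ is admissible, and in that case
\[ \rw_p\ge4^{-n}\,\rw(p). \]
\end{theorem}

\begin{proof}
The case $n=0$ is trivial. An isolated vertex is never active, so it forces $N(G;V)=0$.
By Proposition~\ref{prop:product}, we may therefore assume that $G$ is admissible. The
$n-r-m$ inner vertices each contribute a factor of at least $\frac12$, so it suffices to
prove $Q(G)^{-1}\le2^{n+r+m}$.

This is clear if $r=0$, and follows from Lemma~\ref{lem:Q}(i) if $\ell\ge k+r$. Otherwise
$k+a_{v_0}\le\ell\le k+r-1$, so $m\ge2$. Then Lemma~\ref{lem:Q}(ii) and \eqref{eq:kr} give
\[ Q(G)^{-1}\le2^{4+r'+k+r-1}\le2^{n+r+2}\le 2^{n+r+m}. \]
The statement for permutations follows from Proposition~\ref{prop:liu} and \eqref{eq:coeff}.
\end{proof}

\subsection{A case study: the smallest proportion of essential words}

\begin{theorem}\label{thm:sharp}
As $n\to\infty$, the maximum of $\rw(p)/\rw_p$ over admissible $p\in S_n$ is
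$2^{\,2n-(1+o(1))\sqrt{2n}}$.
\end{theorem}

\begin{proof}
We begin with the construction. Let $q$ be minimal with $\binom q2\ge n-1-q$, and put
$r=n-1-q$. Then $q=\sqrt{2n}+O(1)$. For large $n$ there is a partition $\lambda$ of $r$
with $\lambda_1=q-1$ that is the code of a permutation $u\in S_q$. For $a\ge0$, define
\[ p_a=(q+a+1)\,u(1)\cdots u(q)\,(q+1)\cdots(q+a). \]
Its code is the partition $(q+a,\lambda)$. By \cite{Stanley}, $\rw(p_a)$ is the number
$f^{(q+a,\lambda)}$ of standard Young tableaux of that shape. The hook length formula
gives, for $b\ge\lambda_1$,
\[
 f^{(b,\lambda)}=f^\lambda\binom{b+r}r\prod_{j=1}^{\lambda_1}\frac{b-j+1}{b-j+1+\lambda'_j}.
\]
The denominators are distinct factors of $(b+r)(b+r-1)\cdots(b-\lambda_1+1)$. So this is a
polynomial in $b$ of degree $r$, with leading coefficient $f^\lambda/r!$.

Take $p=p_r\in S_n$. Its leaves are the last $r$ positions, and its only hub is the first
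position, of degree $n-1$. Since $\ell=n-1+r$, it is admissible. Moreover,
\[
 \rw_p\le N(G_p;\Lambda)=\sum_{a=0}^r(-1)^{r-a}\binom raf^{(q+a,\lambda)}=f^\lambda.
\]
At $b=q+r$, the product over $j$ is at least $\exp(-r/(r+2))$. Therefore
\[ \frac{\rw(p)}{\rw_p}\ge\frac1\ee\binom{2r+q}r=2^{\,2n-q-O(\log n)}. \]

For the upper bound, let $p\in S_n$ be any admissible permutation, and let $r,m,k,r'$
now refer to $G_p$. Put $\varepsilon=2n-\log_2(\rw(p)/\rw_p)$. We must show that
$\varepsilon\ge(1-o(1))\sqrt{2n}$, so we may assume $\varepsilon\le2\sqrt n$. If $r=0$,
then Proposition~\ref{prop:product} gives $\varepsilon\ge n$. So $r\ge1$ for large $n$.

Parts (i) and (ii) of Lemma~\ref{lem:Q} give $Q(G_p)^{-1}\le8n\,2^{k+r}$. With
$\varphi(d)=1+\log_2(1-1/d)$, Proposition~\ref{prop:product} yields
\begin{equation}\label{eq:deficit}
 \varepsilon\ge(n-k)+m+\sum_{v\text{ inner}}\varphi(d_v)-\log_2(8n).
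\end{equation}
The function $\varphi$ increases strictly from $\varphi(2)=0$ toward $1$. Hence $n-k$,
$r'$, and the number of vertices of degree at least $3$ are all $O(\sqrt n)$.

Parts (i) and (iii) of Lemma~\ref{lem:Q} now give $Q(G_p)^{-1}\le2^{o(n)}\beta(n,r)$.
Using Proposition~\ref{prop:product} again, we find that
$\log_2\beta(n,r)\ge n+r-o(n)$. The left side is $n+r$ times the binary entropy of
$r/(n+r)$, so $r=n-o(n)$.

By admissibility, at least $r-r'=n-o(n)$ arcs avoid $v_0$. Among them, at most
$r'+2(n-r)+O(n^{3/4})=o(n)$ have an endpoint of degree at most $n^{1/4}$. The remaining
arcs require at least $(1-o(1))\sqrt{2n}$ vertices of degree greater than $n^{1/4}$. Each
of these is a hub or an inner vertex, and so contributes $1-o(1)$ to the right side of
\eqref{eq:deficit}.
\end{proof}

\section{Bounds from the maximum degree}\label{sec:degree}

In this section $\Delta$ is a positive integer bounding all degrees of $G$. Choose a
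solution of a generic $(G,V)$-system uniformly at random, and let $Z$ be its set of
inactive vertices. By Proposition~\ref{prop:count},
\[
 \Pr(T\subseteq Z)=\frac{\delta(G-T)}{\delta(G)}\quad\text{and}\quad
 \Pr(Z\cap S=\varnothing)=\frac{N(G;S)}{\delta(G)}.
\]

\begin{lemma}\label{lem:tail}
Let $T$ be a set of $j$ vertices, each with at least two neighbors outside $T$. If $G-T$
has $\ell'\geq1$ arcs, then
\[ \Pr(T\subseteq Z)\le\Big(\frac{2\Delta+2j}{\ell'}\Big)^{2j}. \]
\end{lemma}

\begin{proof}
Let $H$ consist of $G-T$ together with two chosen arcs joining each $v\in T$ to
$V\setminus T$. Lift a generic $(H,\varnothing)$-system to $G$, and add the equations
$x_e=0$ for the arcs not in $H$. Corollary~\ref{cor:tools}(i) shows that
$\delta(H)\le\delta(G)$.

Put $K'=K(L(G-T))\subseteq K(L(H))$. Let $e$ be a chosen arc at $v\in T$, and let $a,b$ be
the neighbors of $v$ in $H$. Expanding minors along the row or column of $v$ containing
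$e$ gives $x_eL(G-T-a-b)\subseteq L(H)$. By Lemma~\ref{lem:proj}, $K(L(H))$ therefore
contains the translate of $\pi_eK'$ by the $e$th unit vector, where $\pi_e=\pi_{\{a,b\}}$.

Let $y\ge0$ be a vector indexed by the $2j$ chosen arcs, with coordinate sum $|y|<1$. By
convexity, the fiber of $K(L(H))$ over $y$ contains the image of $K'$ under
$(1-|y|)\,\mathrm{Id}+\sum_ey_e\pi_e$. Each $\pi_e$ kills at most $2\Delta$ coordinates, so
by \eqref{eq:concave} this diagonal map has determinant at least $(1-|y|)^{2\Delta}$.
Integrating over $y$ and using (F2), we get
\[
 \frac{\delta(H)}{\delta(G-T)}\ge\frac{(\ell'+2j)!}{\ell'!}\cdot\frac{(2\Delta)!}{(2\Delta+2j)!}
 \ge\Big(\frac{\ell'}{2\Delta+2j}\Big)^{2j}.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:random}
With probability tending to $1$, a uniformly random $p\in S_n$ satisfies
$\rw_p=(1-O(1/n))\,\rw(p)$.
\end{corollary}

\begin{proof}
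Position $u$ is isolated for $(u-1)!\,(n-u)!$ permutations. For $u<n$, it is a source of
degree $1$ for $u!\,(n-u)!$ permutations, and sinks are counted symmetrically. Summing over
$u$ shows that all degrees are at least $2$ with probability $1-O(1/n)$. The number of
inversions has mean $\frac12\binom n2$ and variance $O(n^3)$, so $\ell\ge n^2/8$ with
probability tending to $1$. For such $p$, Lemma~\ref{lem:tail} gives
$\Pr(v\in Z)=O(n^{-2})$ for every $v$. Now sum over $v$.
\end{proof}

\begin{lemma}\label{lem:sparse}
Let $G$ be transitive with no isolated vertices. If $\ell\ge8\Delta$, then
$Q(G)\ge2^{-8\Delta}$.
\end{lemma}

\begin{proof}
Form a bipartite graph on two copies of $E$ by declaring $e\sim f$ unless $e$ is a leaf
arc whose hub lies on $f$. Then $1-s(f)=\sum_{e\sim f}t_e$, and each vertex is adjacent to
all but at most $2\Delta$ vertices on the other side.

Put $\rho=\ell-4\Delta$. By the max-flow min-cut theorem, this graph has a $\rho$-regular
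spanning subgraph provided that any sets of sizes $i\le j$ on opposite sides are joined by
at least $\rho(i+j-\ell)$ edges. This is trivial if $j\le\ell/2$. Otherwise the number of
edges is at least $i(j-2\Delta)\ge\rho ij/\ell\ge\rho(i+j-\ell)$. Applying AM--GM to the
neighborhoods in the regular subgraph gives $Q(G)\ge(1-4\Delta/\ell)^\ell\ge4^{-4\Delta}$.
\end{proof}

\begin{theorem}\label{thm:degree}
There is an absolute constant $C$ such that $N(G;V)\ge C^{-\Delta}\delta(G)$ for every
admissible transitive graph $G$. In particular, $\rw_p\ge C^{-\Delta}\rw(p)$ whenever $p$
is admissible and each entry of $p$ lies in at most $\Delta$ inversions.
\end{theorem}

\begin{proof}
Put $R=\ell/\Delta$. Since $n\le2R\Delta$, Theorem~\ref{thm:main} allows us to assume that
$R$ exceeds a large absolute constant. Split each mixed vertex into a source and a sink,
corresponding to its row and its column. This changes neither the $(G,V)$-systems nor
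$\delta(G)$, and it strengthens the requirement that all vertices be active. The new graph
is transitive, has no isolated vertices, and has degrees at most $\Delta$. So we may assume
that all vertices are pure.

Call an inner vertex \emph{heavy} if its degree is at least $R/2$, and \emph{light}
otherwise. There are at most $4\Delta$ heavy vertices. For each light vertex, choose two
neighbors. Any $i$ light vertices span at most $2i$ chosen pairs, so one of them lies in at
most four of these pairs. Greedy coloring therefore splits the light vertices into five
classes, with no vertex in the same class as one of its chosen neighbors.

Put $x=24\Delta/\log_2R$ and $j=\lfloor x\rfloor+1\le\Delta$. Deleting $j$ light vertices
leaves at least $\ell/2$ arcs. By Lemma~\ref{lem:tail}, the probability that $Z$ contains
at least $j$ vertices of a given class is at most
\[
 \binom{2\ell}j\Big(\frac8R\Big)^{2j}\le\Big(\frac{16\ee\log_2R}{3R}\Big)^j
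 \le R^{-j/2}\le2^{-12\Delta}.
\]
By Proposition~\ref{prop:product} and Lemma~\ref{lem:sparse}, with probability at least
$2^{-8\Delta}$ the set $Z$ contains no leaf, and hence no hub. So with probability at least
$2^{-8\Delta}-5\cdot2^{-12\Delta}\ge2^{-8\Delta-1}$, it consists of inner vertices and meets
each class in at most $x$ of them.

The number of possibilities for the light part of such a set is at most
$(2\ee\ell/x)^{5x}\le R^{10x}=2^{240\Delta}$. Take the most likely one and add all heavy
vertices. This gives a set $W$ of at most $9\Delta$ inner vertices with
\[ \frac{N(G;V\setminus W)}{\delta(G)}=\Pr(Z\subseteq W)\ge2^{-248\Delta-1}. \]
Applying Proposition~\ref{prop:step}(b) to each vertex of $W$ in turn gives
$N(G;V)\ge2^{-257\Delta-1}\delta(G)$.
\end{proof}

\section{Further directions}\label{sec:future}

We have not determined the best constant in Theorem~\ref{thm:degree}.
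Theorem~\ref{thm:sharp} shows that it is at least $4$. Is $\rw_p\ge4^{-\Delta}\rw(p)$ for
every admissible $p$?

The essential reduced words of \cite{CDT} are equinumerous with the solutions of a generic
$(G_p,V)$-system in which every vertex is active. Is there a natural bijection between the
two sets? Relatedly, when $G_p$ has minimum degree at least $2$,
Proposition~\ref{prop:product} gives
\[ \rw_p\ge\rw(p)\prod_{v=1}^n\Big(1-\frac1{d_v}\Big), \]
and one can ask for an injective proof of this inequality.

\end{document}
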